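\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notations}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\real}{\mathbb{R}}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\hp}{\hslash}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\bm}{\bar{m}}
\newcommand{\cd}{\check{\partial}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Mbar}{\overline{\mathfrak{M}}}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\Mono}{Mono}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Tropical counting from Gaussian distribution functions]{Tropical counting from Gaussian solutions\\ of Maurer-Cartan equations}
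\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\check{X},W)$ be the Landau-Ginzburg mirror of a toric surface. Chan and Ma proved that the Maurer-Cartan solution generated by $n$ generic points is a sum over tropical disks of Maslov index $0$ and $2$, with coefficients that concentrate on the loci swept out by the stops of the disks. We give a short, self-contained proof. Each coefficient is written down as the pullback, by an affine map, of a Gaussian distribution function or of one of its partial derivatives. A single inequality then replaces the inductive calculus of asymptotic supports, and no ribbon structures or orientations of moduli spaces are needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Mirror symmetry pairs a toric surface $X=X_\Sigma$ with a Landau-Ginzburg (abbrev.\ LG) model $(\check X,W)$, where the Hori-Vafa potential $W$ has one monomial for each ray of $\Sigma$ \cite{HV}. For $X=\mathbb{P}^2$, Gross \cite{Gross} obtained a universal unfolding $W_n$ of $W$ by counting Maslov index $2$ tropical disks through generic points $P_1,\dots,P_n\in\real^2$, with Mikhalkin's multiplicities \cite{Mikhalkin}. This count depends on where the disks stop, and it jumps along walls formed by disks of Maslov index $0$.

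Fukaya \cite{Fukaya} proposed that such combinatorial structures should appear as semi-classical limits of solutions of Maurer-Cartan (abbrev.\ MC) equations. Chan-Leung-Ma \cite{CLM} established this for scattering diagrams, by means of a calculus of differential forms with \emph{asymptotic support} on polyhedra. Chan-Ma \cite{CM} extended the calculus and used it to recover Gross' disks from the deformation theory of $(\check X,W)$. The method was developed further by Leung-Ma-Young \cite{LMY} and applied by Filippini-Stoppa \cite{FS}.

\subsection{A closed formula for the Maurer-Cartan solution}

The purpose of this paper is to give a simpler proof of the main theorem of \cite{CM}. That theorem concerns the equation
\begin{equation}\label{eqn:MC}
d\Phi+[W,\Phi]+\half[\Phi,\Phi]=0
\end{equation}
in the \emph{tropical dgLa} $\mathcal{H}^{*,*}$. Its elements are polyvector fields on $\check X$ whose coefficients are forms on $\real^2$ depending on a parameter $\hp$, taken to leading order as $\hp\to0$; the de Rham differential $d$ corresponds to $\bar\partial$. The input is $\Pi=\sum_i u_i\delta_{P_i}\cd_1\wedge\cd_2$, where $u_i^2=0$ and $\delta_{P_i}$ is a Gaussian $2$-form centred at $P_i$.

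For a combinatorial type $\Gamma$ of tropical disks with Maslov index $MI(\Gamma)$, put $s_\Gamma=1-MI(\Gamma)/2$, and let $Q_\Gamma\subset\real^2$ be the locus of stops of the disks of this type through the given points. Let $\mathbb{T}$ be the set of types with at least one marked point for which $MI(\Gamma)\in\{0,2\}$ and $Q_\Gamma$ is non-empty of codimension $s_\Gamma$. The remaining terms in the following statement are defined in Sections \ref{sec:disks} and \ref{sec:dgla}.

\begin{theorem}[Theorems 1.1 and 4.12 in \cite{CM}]\label{thm:intro}
Let $X$ be a toric surface and let $P_1,\dots,P_n$ be in generic position. Then \eqref{eqn:MC} has a solution $\Phi=\Pi+\varXi^{0,0}+\varXi^{1,1}$ in $\mathcal{H}^{*,*}$ with
$$
\varXi^{0,0}=\sum_{\Gamma\in\mathbb{T},\ MI(\Gamma)=2}\alpha_\Gamma\Mono(\Gamma),\qquad
\varXi^{1,1}=\sum_{\Gamma\in\mathbb{T},\ MI(\Gamma)=0}\alpha_\Gamma\Log(\Theta_\Gamma),
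$$
and with the following properties.
\begin{enumerate}
\item The $s_\Gamma$-form $\alpha_\Gamma$ has asymptotic support on $Q_\Gamma$ with weight $s_\Gamma$.
\item If $MI(\Gamma)=2$, then $\lim_{\hp\to0}\alpha_\Gamma(x)=1$ for every interior point $x$ of $Q_\Gamma$.
\item If $MI(\Gamma)=0$, then $\lim_{\hp\to0}\int_\varrho\alpha_\Gamma=-1$ for every affine line $\varrho$ which crosses the relative interior of $Q_\Gamma$ positively.
\item $\Phi$ is the solution given by Kuranishi's sum over trees, for every admissible choice of the homotopy operator of \cite{CM}.
\end{enumerate}
\end{theorem}

The proof in \cite{CM} follows Kuranishi's recursion one vertex at a time. It first shows that asymptotic supports are preserved by products, integral operators and pullbacks \cite[Lemmas 3.11--3.15]{CM}, using estimates from \cite[Section 4]{CLM}. It then runs five inductions over ribbon trees to control supports, signs and orientations \cite[Lemmas 4.3, 4.4, 4.7, 4.9, 4.10]{CM}.

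We write down the answer instead. To each type $\Gamma$ we attach an affine map $\ell$ on $\real^2$, whose components are the edge lengths of the disk as functions of its stop. When $MI(\Gamma)=0$ there is one more component $\ell_\perp$, an equation of the line containing $Q_\Gamma$. Then
\begin{equation}\label{eqn:closed}
\alpha_\Gamma=\begin{cases}F\circ\ell&\text{if }MI(\Gamma)=2,\\ -\big((\partial_\perp F)\circ\ell\big)\,d\ell_\perp&\text{if }MI(\Gamma)=0,\end{cases}
\end{equation}
where $F$ is the distribution function of a centred Gaussian with covariance proportional to $\hp$. Properties (1)--(3) are read off from this formula, so no asymptotic estimate has to be carried through a tree.

The signs are handled by a second observation. The form part and the polyvector part of the term of $\Phi$ indexed by $\Gamma$ are \emph{the same} constant tensor $\nu_\Gamma$. The term is a positive function times $\nu_\Gamma\otimes\nu_\Gamma$, and the sign of $\nu_\Gamma$ never has to be computed.

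\subsection{Remarks}
\begin{enumerate}
\item Several ingredients are due to others. Integrals over edge lengths, and their evaluation as Gaussian masses, form the last step of the original proof \cite[Lemmas 4.10, 4.11]{CM}; see also \cite{CLM,LMY,FS}. Here they serve as the definition. Integration along half-lines is used as a propagator in \cite{LMY}, and the Jacobi identity argument in Proposition \ref{prop:MC} is Kuranishi's \cite{Kuranishi}. The recursion for $\nu_\Gamma$ and its relation to multiplicities are a special case of work of Mandel-Ruddat \cite[Theorem 5.1]{MR}; for plane curves, the determinant formula is in Gathmann-Markwig \cite[Proposition 3.8]{GM}. We prove what we need of these, and take only definitions from \cite{CM}.

\item Admissibility in (4) says that the base lines and base points of the homotopy operator avoid the relevant $Q_\Gamma$. It can always be achieved, and it is weaker than placing all the $Q_\Gamma$ strictly on one side of the base lines, which is the purpose of \cite[Lemma 4.4]{CM}. Example \ref{ex:one} shows that some such condition is necessary.
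\end{enumerate}

\section{Tropical disks in dimension 2}\label{sec:disks}

Let $M\cong\mathbb{Z}^2$ be a lattice with dual $N$, and let $\omega=dx_1\wedge dx_2$ be the standard area form on $M_\real$. We identify $\wedge^*N_\real$ with the constant forms on $M_\real$. Let $\Sigma$ be a complete fan in $M_\real$ and $\mathcal{P}$ the monoid of disk classes of $X_\Sigma$. All we use about $\mathcal{P}$ is an additive map $\mathcal{P}\to M$, $m\mapsto\bm$, and an element $m_\rho$ for each ray $\rho$ such that $\bm_\rho$ is the primitive generator of $\rho$. We put
$$W=\sum_\rho z^{m_\rho}\in\comp[\mathcal{P}],\qquad R_n=\comp[u_1,\dots,u_n]/(u_1^2,\dots,u_n^2),\qquad \mathbf{m}=(u_1,\dots,u_n).$$
For $\xi\in\wedge^*N_\real$, we write $\cd_\xi$ for the corresponding invariant polyvector field on $\check X$. Thus $\cd_\omega=\cd_1\wedge\cd_2$.

\subsection{Trees and their moduli spaces}

\begin{definition}
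A \emph{leaf} is an edge labelled either by a ray $\rho$ (an \emph{unmarked} leaf) or by an index $i\in\{1,\dots,n\}$ (a \emph{marked} leaf). A \emph{tree} is a leaf, or a \emph{composite} tree $\Gamma_1*\Gamma_2=\Gamma_2*\Gamma_1$. The latter is obtained by joining the outgoing edges of two trees $\Gamma_1,\Gamma_2$ at a new vertex, from which a new outgoing edge $e_o$ issues. It is defined when $\Gamma_1$ and $\Gamma_2$ have no marking in common and are not two leaves of the same kind.
\end{definition}

Apart from the single marked leaves, these are the weighted pointed trees of \cite[Definition 2.6]{CM}.

\begin{notation}
Let $\Gamma$ have $k$ unmarked leaves and set of markings $I$. Its weight $m_\Gamma$ is the sum of the $m_\rho$ over its unmarked leaves, and
$$u_\Gamma=\prod_{i\in I}u_i,\qquad MI(\Gamma)=2(k-|I|),\qquad s_\Gamma=1+|I|-k.$$
The set $E$ of edges which are not leaves has $k+|I|-1=2|I|-s_\Gamma$ elements. For an edge $e$, let $m_e$ be the weight of the branch with outgoing edge $e$. The multiplicity $\Mult(\Gamma)$ is the product of $|\omega(\bm_{e_1},\bm_{e_2})|$ over the vertices at which neither of the incoming edges $e_1,e_2$ is a marked leaf. Writing $m=m_\Gamma$, we put
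$$\Mono(\Gamma)=\Mult(\Gamma)z^{m}u_\Gamma,\qquad \Log(\Theta_\Gamma)=\Mult(\Gamma)z^{m}\cd_{\iota_{\bm}\omega}u_\Gamma .$$
Here $\iota_{\bm}\omega$ is the divisibility of $\bm$ times the primitive clockwise normal to $-\bm$, which is $k_\Gamma n_\Gamma$ in the notation of \cite{CM}.
\end{notation}

A tropical disk of type $\Gamma$ is determined by its stop $x\in M_\real$ and its edge lengths $t\in\real^E_{\geq0}$. The edge $e$, traversed towards the stop, has displacement $-t_e\bm_e$. So the marked points are at
$$\ev(x,t)=Dx+Lt\in M_\real^I,\qquad (Dx)_i=x,\qquad (Lt)_i=\sum_{e}t_e\bm_e,$$
where $e\in E$ runs over the path from the leaf $i$ to the stop. With $P_I=(P_i)_{i\in I}$, the compactified moduli space is
$$\Mbar^\Gamma=\{(x,t)\in M_\real\times\real^E_{\geq0}\mid \ev(x,t)=P_I\},$$
and $Q_\Gamma$ is its projection to $M_\real$. If $\Gamma$ is composite, the column of $L$ indexed by $e_o$ is $D\bm_\Gamma$.

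\begin{definition}\label{def:generic}
The points $P_1,\dots,P_n$ are in \emph{generic position} if the following holds whenever $MI(\Gamma)\in\{0,2\}$ and $(x,t)\in\Mbar^\Gamma$. If $Z=\{e\in E\mid t_e=0\}$, then $\ev$ maps $M_\real\times\real^{E\setminus Z}$ onto $M_\real^I$.
\end{definition}

This is the condition of \cite[Definition 2.11]{CM}, imposed only in Maslov index $0$ and $2$. There it is phrased modulo sliding the stop along $e_o$, which changes neither the marked points nor the image in question.

\subsection{The constant form attached to a tree}

\begin{definition}
Define a constant form $\nu_\Gamma$ of degree $s_\Gamma$, up to sign, by
$$\nu_\rho=1,\qquad \nu_i=\omega,\qquad \nu_{\Gamma}=\pm\,\iota_{\bm_\Gamma}(\nu_{\Gamma_1}\wedge\nu_{\Gamma_2})\quad\text{for }\Gamma=\Gamma_1*\Gamma_2 .$$
We call $\Gamma$ \emph{regular} if $\nu_\Gamma\neq0$, and write $\mathbb{T}^{\rm reg}$ for the set of regular composite trees.
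\end{definition}

Note that $\iota_{\bm_\Gamma}\nu_\Gamma=0$ for every tree, and that the branches of a regular tree are regular.

\begin{lemma}\label{lem:nu}
Let $\Gamma$ be a tree with $s=s_\Gamma\geq0$, and let $m=m_\Gamma$.
\begin{enumerate}
\item We have $\nu_\Gamma(w_1,\dots,w_s)=\pm\det(Dw_1,\dots,Dw_s,L)$. In particular, $\Gamma$ is regular if and only if $L$ is injective and $\ev$ is surjective.
\item If $\Gamma\in\mathbb{T}^{\rm reg}$, then $\bm\neq0$, and either $s=0$ and $\nu_\Gamma=\pm\Mult(\Gamma)$, or $s=1$ and $\nu_\Gamma=\pm\Mult(\Gamma)\,\iota_{\bm}\omega$. In particular, $\mathbb{T}^{\rm reg}$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For any tree, let $\theta_\Gamma$ be the contraction of the volume form of $M_\real^I$ with all the columns of $L$. We must show that $D^*\theta_\Gamma=\pm\nu_\Gamma$. This is clear for leaves. For $\Gamma=\Gamma_1*\Gamma_2$, the columns of $L$ are $D\bm$ and those of $L_1\oplus L_2$, so $\theta_\Gamma=\pm\iota_{D\bm}(\theta_{\Gamma_1}\wedge\theta_{\Gamma_2})$ on $M_\real^{I_1}\times M_\real^{I_2}$. Applying $D^*$ gives the recursion which defines $\nu_\Gamma$.

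(2) Since $\iota_{\bm}(\nu_{\Gamma_1}\wedge\nu_{\Gamma_2})\neq0$, we have $\bm\neq0$ and $s\in\{0,1\}$. Up to order, $(s_{\Gamma_1},s_{\Gamma_2})$ is $(0,2)$, $(1,0)$ or $(1,1)$. We use induction. In the first case $\Gamma_2$ is a marked leaf, and the formula is immediate. In the other two cases it follows from
$$\iota_{a+b}\,\iota_a\omega=\omega(a,b),\qquad \iota_a\omega\wedge\iota_b\omega=\omega(a,b)\,\omega,$$
with $a=\bm_{\Gamma_1}$ and $b=\bm_{\Gamma_2}$. Finiteness holds because $k\leq n+1$.
\end{proof}

From now on we take the plus signs in (2).

\begin{notation}\label{not:ell}
Let $\Gamma\in\mathbb{T}^{\rm reg}$. If $s_\Gamma=0$, put $J=\emptyset$ and $T=L$. If $s_\Gamma=1$, put $J=\{\perp\}$, choose a rational vector $w$ with $\nu_\Gamma(w)=1$, and put $T=(Dw,L)$. By Lemma \ref{lem:nu}, the map $T:\real^{J\sqcup E}\to M_\real^I$ is invertible, with $|\det T|=\Mult(\Gamma)$ in the first case and $|\det T|=1$ in the second. Define
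$$\ell(x)=T^{-1}(P_I-Dx).$$
\end{notation}

The equation $\ev(x,t)=P_I$ says that $\ell(x)=(0,t)\in\real^J\times\real^E$. Therefore
\begin{equation}\label{eqn:Q}
Q_\Gamma=\{x\mid \ell_j(x)=0\text{ for }j\in J,\ \ \ell_e(x)\geq0\text{ for }e\in E\}.
\end{equation}
Translating $x$ by $\bm_\Gamma$ lowers $\ell_{e_o}$ by $1$ and fixes the other components. When $s_\Gamma=1$, translating by $w$ does the same to $\ell_\perp$. Evaluating on the basis $\bm_\Gamma,w$, we get
\begin{equation}\label{eqn:dl}
d\ell_\perp=-\nu_\Gamma .
\end{equation}

\begin{lemma}\label{lem:generic}
If $P_1,\dots,P_n$ are in generic position, then $\mathbb{T}=\{\Gamma\in\mathbb{T}^{\rm reg}\mid Q_\Gamma\neq\emptyset\}$. For $\Gamma\in\mathbb{T}$ and $e\in E$, we have $\ell_e>0$ on the relative interior of $Q_\Gamma$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be composite with $MI(\Gamma)\in\{0,2\}$, and let $(x,t)\in\Mbar^\Gamma$ and $Z$ be as in Definition \ref{def:generic}. Then $\ev$ is surjective, so the affine space $A=\ev^{-1}(P_I)$ has dimension $2-s_\Gamma$. Moreover $\ker(\ev)$ and $M_\real\times\real^{E\setminus Z}$ together span $M_\real\times\real^E$, so some direction in $A$ increases all the $t_e$ with $e\in Z$. A small step from $(x,t)$ in this direction makes all lengths positive. If $Z\neq\emptyset$, any step in the opposite direction leaves $\Mbar^\Gamma$. Hence the interior of $\Mbar^\Gamma$ in $A$ is non-empty, and it is the set where all lengths are positive.

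It follows that $\dim Q_\Gamma=2-s_\Gamma$ if and only if the projection $A\to M_\real$ is injective. This means that $L$ is injective, or by Lemma \ref{lem:nu}(1) that $\Gamma$ is regular. In that case the projection identifies $\Mbar^\Gamma$ with $Q_\Gamma$, and $t_e$ with $\ell_e$.
\end{proof}

\section{The extended deformation complex and Gaussian forms}\label{sec:dgla}

\subsection{The dgLa of polyvector fields}

On $\comp[\mathcal{P}]\otimes\wedge^*N$ we have the BV operator $\Delta(z^m\cd_\xi)=z^m\cd_{\iota_{\bm}\xi}$ and the Schouten-Nijenhuis bracket
$$[V,V']=(-1)^{i+1}\big(\Delta(V\wedge V')-\Delta V\wedge V'-(-1)^iV\wedge\Delta V'\big),$$
where $V$ is an $i$-vector field. Let $\Omega^*_\hp$ be the smooth forms on $M_\real$ depending smoothly on $\hp\in(0,1]$. Tensoring gives the dgLa
$$\cA=\Omega^*_\hp\otimes\comp[\mathcal{P}]\otimes\wedge^*N\otimes R_n,\qquad
[\alpha\otimes V,\beta\otimes V']=(-1)^{(i+1)\deg\beta}\,\alpha\wedge\beta\otimes[V,V'],$$
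with differential $d$. Elements whose form degree equals their polyvector degree are odd, so the bracket is symmetric on them.

For a constant $s$-form $\xi$, put
$$\langle\xi\rangle_m=(-1)^{s(s-1)/2}\,\xi\otimes z^m\cd_\xi ,$$
which does not depend on the sign of $\xi$. Suppose that $\xi,\zeta$ have degrees $i,j$ and that $\iota_{\bm_1}\xi=0=\iota_{\bm_2}\zeta$. With $m=m_1+m_2$ and $s=i+j-1$, we have
\begin{equation}\label{eqn:bracket}
\big[\langle\xi\rangle_{m_1},\langle\zeta\rangle_{m_2}\big]=(-1)^{s(s-1)/2}\,(\xi\wedge\zeta)\otimes z^m\cd_{\iota_{\bm}(\xi\wedge\zeta)} .
\end{equation}
Indeed, the two bracket formulas contribute the sign $(-1)^{(i+1)(j+1)}$, and $s(s-1)=i(i-1)+j(j-1)+2(i-1)(j-1)$.

Choose affine coordinates $(\eta_{i,1},\eta_{i,2})$ centred at $P_i$, ordered so that
$$\delta_{P_i}:=\frac{1}{\pi\hp}e^{-(\eta_{i,1}^2+\eta_{i,2}^2)/\hp}\,d\eta_{i,1}\wedge d\eta_{i,2}=-g_i\,\omega$$
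with $g_i$ a Gaussian probability density. The input is then
$$\Pi=\sum_iu_i\,\delta_{P_i}\otimes\cd_1\wedge\cd_2=\sum_i u_i\,g_i\langle\omega\rangle_0 .$$

\begin{remark}
The order of the coordinates is left open in the definition of $\delta_{P_i}$ in \cite{CM}, and reversing it replaces $u_i$ by $-u_i$. Our choice gives $[z^m,\Pi]=\sum_iu_ig_i\,\omega\otimes z^m\cd_{\iota_{\bm}\omega}$. This is the normalization with which the computations in \cite[Section 4]{CM} are carried out.
\end{remark}

\begin{notation}\label{not:order}
We split elements of $\cA$ into components according to their degree in the $u_i$ and their form degree. We order the components by increasing $u$-degree and then by \emph{decreasing} form degree. Let $h$ be an operator which preserves the $u$-degree and lowers the form degree by one, and let $Y,Y'\in\mathbf{m}\cA$. Then each component of $h[W+Y',Y]$ depends only on strictly earlier components of $Y$ and $Y'$. We refer to this fact as \emph{triangularity}.
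\end{notation}

\subsection{Gaussian forms and their asymptotic supports}

We recall the definitions of \cite[Sections 3.2 and 3.3]{CM}. A form in $\Omega^*_\hp$ is \emph{moderate} if each of its derivatives is locally bounded by a constant times a power of $\hp^{-1}$. It is \emph{negligible} on an open set if, near each point of that set, all its derivatives are $O(e^{-c/\hp})$ for some $c>0$. Derivatives of order zero are included. The product of a moderate form and a negligible form is negligible.

\begin{definition}\label{def:support}
Let $Q\subset M_\real$ be a closed convex polyhedron of codimension $k$, whose affine span is cut out by affine functions $x'=(x'_1,\dots,x'_k)$.\footnote{The polyhedra which occur in Section \ref{sec:proof} have rational slopes, and they are defined over $\mathbb{Q}$ if the $P_i$ are, because the matrix $T$ is rational.} A moderate $k$-form has \emph{asymptotic support on $Q$ with weight $r$}, or lies in $\cW^r_Q$, if:
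\begin{enumerate}
\item it is negligible outside $Q$;
\item near $Q$ it equals $f\,dx'_1\wedge\dots\wedge dx'_k$ up to a negligible form;
\item every point of $Q$ has a convex neighbourhood $V$ such that, for all integers $p,b\geq0$,
$$\int |x'|^b\sup_{V_{x'}}|\nabla^pf|\;dx'=O\big(\hp^{-(p+r-b-k)/2}\big),$$
where the $V_{x'}$ are the level sets of $x'$ in $V$.
\end{enumerate}
Let $\tilde\cW^r_k$ be the sum of the spaces $\cW^r_Q$ over all $Q$ of codimension $k$, and let $\cW^r_k=\{\alpha\in\tilde\cW^r_k\mid d\alpha\in\tilde\cW^{r+1}_{k+1}\}$.
\end{definition}

Let $\mathcal{G}$ (resp.\ $\mathcal{I}$) consist of the elements of $\cA$ whose $k$-form coefficients lie in $\cW^k_k$ (resp.\ $\cW^{k-1}_k$) for each $k$. Negligible elements lie in $\mathcal{I}$. The \emph{tropical dgLa} is $\mathcal{H}^{*,*}=\ker\Delta\subset\mathcal{G}/\mathcal{I}$, and its operations are computed on representatives by the formulas of $\cA$ \cite[Section 3.3.1]{CM}. We will solve \eqref{eqn:MC} in $\cA$ itself, so we never use that $\mathcal{G}$ is closed under products or integration.

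The next lemma contains the only estimate in this paper. Let $\Lambda$ be a finite set, $q$ a positive definite quadratic form on $\real^\Lambda$, and $\gamma$ the probability density proportional to $e^{-q/\hp}$. Let
$$F(y)=\int_{\{y'\,\mid\, y'_j\leq y_j\text{ for all }j\}}\gamma(y')\,dy'$$
be its distribution function. For an affine map $\ell:M_\real\to\real^\Lambda$ and a subset $J\subset\Lambda$, write $\partial_J=\prod_{j\in J}\partial_j$ and $d\ell_J=\bigwedge_{j\in J}d\ell_j$, and put
$$f_J=(\partial_JF)\circ\ell,\qquad \beta_J=f_J\,d\ell_J,\qquad \phi_J=\sum_{j\in J}\ell_j^2+\sum_{j\notin J}\min(\ell_j,0)^2,\qquad Q_J=\phi_J^{-1}(0).$$

\begin{lemma}\label{lem:gauss}
Let $k=|J|$. There are constants $c,C_p>0$ such that
\begin{equation}\label{eqn:gauss}
|\nabla^pf_J|\leq C_p\,\hp^{-(k+p)/2}e^{-c\,\phi_J/\hp}\quad\text{on }M_\real,\text{ for all }p\geq0.
\end{equation}
The form $\beta_J$ is negligible outside $Q_J$ and lies in $\cW^k_k$. If $d\ell_J\neq0$, it lies in $\cW^k_Q$ for every polyhedron $Q$ of codimension $k$ with $Q_J\subset Q\subset\{\ell_j=0\text{ for }j\in J\}$.
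\end{lemma}

\begin{proof}
Write $\gamma_1,F_1$ for $\gamma,F$ at $\hp=1$, so that $F(y)=F_1(y/\sqrt\hp)$. There is $c>0$ such that every derivative of $\gamma_1$ is bounded by a constant times $\prod_je^{-2cy_j^2}$. Consider a partial derivative of $\partial_JF_1$. It is a partial derivative of $\gamma_1$, integrated over $(-\infty,y_j]$ in each variable in which $F_1$ has not been differentiated. These variables lie outside $J$, and each contributes a factor
$$\int_{-\infty}^{y_j}e^{-2c\tau^2}d\tau\leq C e^{-c\min(y_j,0)^2}.$$
Every other variable contributes a factor at most $e^{-cy_j^2}$. Rescaling and the chain rule give \eqref{eqn:gauss}.

Hence $\beta_J$ is moderate, and negligible outside $Q_J$. If $d\ell_J\neq0$, take $x'=(\ell_j)_{j\in J}$ in Definition \ref{def:support}. Since $\phi_J\geq|x'|^2$, the integral there is at most
$$C_p\,\hp^{-(k+p)/2}\int_{\real^k}|x'|^be^{-c|x'|^2/\hp}dx'=O(\hp^{(b-p)/2}),$$
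so $\beta_J\in\cW^k_Q$. Taking $Q=\{x'=0\}$ shows that $\beta_J\in\tilde\cW^{|J|}_{|J|}$ for every $J$, the case $d\ell_J=0$ being trivial. Finally $d\beta_J=\sum_{j\notin J}\pm\beta_{J\cup\{j\}}$, so $\beta_J\in\cW^k_k$.
\end{proof}

For example, $\delta_{P_i}$ is the form $\beta_J$ for $J=\Lambda=\{1,2\}$ and $\ell=(\eta_{i,1},\eta_{i,2})$. Thus $\Pi\in\mathcal{G}$.

\subsection{The homotopy operator}

The operator $H$ of \cite[Section 3.3.2]{CM} acts on the coefficient of $z^m$ as follows. Choose a line $U_m$ transverse to $\bm$ and a point $q_m\in U_m$; if $\bm=0$, use any non-zero vector in its place. Take affine coordinates $(\tau,y)$ centred at $q_m$ with $\partial_\tau=-\bm$ and $U_m=\{\tau=0\}$. Then $H$ vanishes on functions, and
\begin{equation}\label{eqn:H}
\begin{aligned}
H(f\,d\tau+g\,dy)&=\int_0^\tau f(\sigma,y)\,d\sigma+\int_0^yg(0,\sigma)\,d\sigma,\\
H(f\,d\tau\wedge dy)&=\Big(\int_0^\tau f(\sigma,y)\,d\sigma\Big)dy .
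\end{aligned}
\end{equation}
These integrals are over compact segments, so $H$ preserves the forms which are negligible on $M_\real$. By triangularity, there is a unique $\Phi^H\in\mathbf{m}\cA$ with
\begin{equation}\label{eqn:kuranishi}
\Phi^H=\Pi-H\big([W,\Phi^H]+\half[\Phi^H,\Phi^H]\big).
\end{equation}
Kuranishi's sum over trees in \cite[Section 3.4]{CM} is the expansion of this recursion, and the solution considered there is the class of $\Phi^H$.

\begin{definition}
The operator $H$ is \emph{admissible} if, for every $\Gamma\in\mathbb{T}^{\rm reg}$ of weight $m$, we have $q_m\notin Q_\Gamma$ when $s_\Gamma=0$, and $U_m\cap Q_\Gamma=\emptyset$ when $s_\Gamma=1$.
\end{definition}

Any choice becomes admissible once each pair $(U_m,q_m)$ is translated by a large positive multiple of $\bm$. Indeed, for each of the finitely many $\Gamma$ only one point has to avoid $Q_\Gamma$, namely $q_m$ or $U_m\cap\{\ell_\perp=0\}$, and the translation makes $\ell_{e_o}$ negative at that point.

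\section{Proof of Theorem \ref{thm:intro} by a closed formula}\label{sec:proof}

For a regular tree $\Gamma$, let $G(p)=\prod_{i\in I}g_i(p_i)$ for $p\in M_\real^I$, and put
$$a_\Gamma(x)=\int_{\real^E_{\geq0}}G(\ev(x,t))\,dt,\qquad \alpha_\Gamma=a_\Gamma\nu_\Gamma,\qquad \Phi_\Gamma=a_\Gamma\langle\nu_\Gamma\rangle_{m_\Gamma}u_\Gamma .$$
For leaves this means $a_\rho=1$ and $a_i=g_i$, so the terms $\Phi_\Gamma$ of the leaves add up to $W+\Pi$. For $\Gamma\in\mathbb{T}^{\rm reg}$, Lemma \ref{lem:nu}(2) shows that $\Phi_\Gamma$ is $\alpha_\Gamma\Mono(\Gamma)$ if $MI(\Gamma)=2$, and $\alpha_\Gamma\Log(\Theta_\Gamma)$ if $MI(\Gamma)=0$. We define
\begin{equation}\label{eqn:Phi}
\varXi=\sum_{\Gamma\in\mathbb{T}^{\rm reg}}\Phi_\Gamma,\qquad \Phi=\Pi+\varXi,\qquad \Psi=W+\Phi .
\end{equation}

\begin{lemma}\label{lem:closed}
Let $\Gamma\in\mathbb{T}^{\rm reg}$, let $J,T,\ell$ be as in Notations \ref{not:ell}, and let $F$ be the distribution function of the centred Gaussian density $\gamma(y)=|\det T|\,G(P_I-Ty)$ on $\real^{J\sqcup E}$. Then the integral $a_\Gamma$ converges and \eqref{eqn:closed} holds. In the notation of Lemma \ref{lem:gauss}, we have $\alpha_\Gamma=(-1)^{s_\Gamma}\beta_J$ and $Q_\Gamma=Q_J$.
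\end{lemma}

\begin{proof}
Since $\ev(x,t)=P_I-T\big(\ell(x)-(0,t)\big)$, we have
$$|\det T|\,a_\Gamma(x)=\int_{\real^E_{\geq0}}\gamma\big(\ell(x)-(0,t)\big)\,dt=(\partial_JF)(\ell(x)).$$
If $s_\Gamma=0$, then $\nu_\Gamma=|\det T|$. If $s_\Gamma=1$, then $|\det T|=1$ and $\nu_\Gamma=-d\ell_\perp$ by \eqref{eqn:dl}. The equality $Q_\Gamma=Q_J$ is \eqref{eqn:Q}.
\end{proof}

\begin{remark}
When $MI(\Gamma)=2$, the number $\alpha_\Gamma(x)$ is the $G$-mass of the cone $Dx+L(\real^E_{\geq0})$. This is the probability that a disk of type $\Gamma$ with stop $x$ passes through independent random points with densities $g_i$. For a non-regular type of Maslov index $2$, the cone has measure zero. So the function part of $\Psi$ at $x$ is exactly the expected value of Gross' potential $W_n(x)$.
\end{remark}

\begin{prop}\label{prop:MC}
The element $\Phi$ satisfies \eqref{eqn:MC} in $\cA$.
\end{prop}

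\begin{proof}
Fix $\hp$ and put $B=\half[\Psi,\Psi]$. As $dW=[W,W]=0$, we must show that $Y=d\Psi+B\in\mathbf{m}\cA$ vanishes. By \eqref{eqn:bracket} and $u_i^2=0$, the bracket $[\Phi_{\Gamma_1},\Phi_{\Gamma_2}]$ is zero unless $\Gamma_1*\Gamma_2$ is defined and regular, and in that case $\Gamma_1\neq\Gamma_2$. Hence
\begin{equation}\label{eqn:B}
B=\sum_{\Gamma=\Gamma_1*\Gamma_2\in\mathbb{T}^{\rm reg}}a_{\Gamma_1}a_{\Gamma_2}\,\xi_\Gamma\otimes z^{m_\Gamma}\cd_{\nu_\Gamma}u_\Gamma,
\end{equation}
where $\xi_\Gamma=\pm\nu_{\Gamma_1}\wedge\nu_{\Gamma_2}$ is normalized by $\iota_{\bm_\Gamma}\xi_\Gamma=\nu_\Gamma$. We may choose this sign freely, because $\xi\wedge\zeta$ occurs twice in \eqref{eqn:bracket}.

On the coefficient of $z^m$ define
$$(K\beta)(x)=-\int_0^\infty(\iota_{\bm}\beta)(x+\tau\bm)\,d\tau .$$
If $\beta$ and its derivatives decay exponentially along $x+\tau\bm$ as $\tau\to\infty$, locally uniformly in $x$, then Cartan's formula gives $dK\beta+Kd\beta=\beta$. The coefficients in \eqref{eqn:B} decay in this way. Indeed, by \eqref{eqn:gauss}, each derivative of $a_{\Gamma_j}$ is bounded by a constant times $e^{-c|x'|^2/\hp}$, where $x'$ is a list of $s_{\Gamma_j}$ affine functions whose differentials have product proportional to $\nu_{\Gamma_j}$. Since $\iota_{\bm_\Gamma}\xi_\Gamma\neq0$, one of the functions in the two lists is non-constant along $\bm_\Gamma$.

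Integrating last over the length of the outgoing edge gives
$$a_\Gamma(x)=\int_0^\infty(a_{\Gamma_1}a_{\Gamma_2})(x+\tau\bm_\Gamma)\,d\tau ,$$
which says that $\varXi=-KB$. Since $d\Pi=0$, we get $Y=B-dKB=KdB$. The Jacobi identity gives $[B,\Psi]=0$, so $dB=[d\Psi,\Psi]=[Y,\Psi]$. Thus $Y=K[Y,\Psi]$, and $Y=0$ by triangularity.
\end{proof}

\begin{lemma}\label{lem:gauge}
If $H$ is admissible, then $\Phi-\Phi^H$ is negligible.
\end{lemma}

\begin{proof}
Let $\Gamma\in\mathbb{T}^{\rm reg}$ have weight $m$, and use the coordinates of \eqref{eqn:H}. If $s_\Gamma=0$, then $\alpha_\Gamma-Hd\alpha_\Gamma=\alpha_\Gamma(q_m)$. If $s_\Gamma=1$, then $\alpha_\Gamma=g\,dy$ for some function $g$, because $\iota_{\bm}\nu_\Gamma=0$, and $\alpha_\Gamma-Hd\alpha_\Gamma=g(0,y)\,dy$. Both are negligible, since $\alpha_\Gamma$ is negligible outside $Q_\Gamma$. So $\varepsilon=\varXi-Hd\varXi$ is negligible.

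By Proposition \ref{prop:MC} we have $d\varXi=-B$, so $\Phi=\Pi-HB+\varepsilon$. Subtracting \eqref{eqn:kuranishi}, we find that $Y=\Phi-\Phi^H$ satisfies
$$Y=\varepsilon-H\big[\Psi-\half Y,\,Y\big].$$
As $\Psi$ is moderate, triangularity shows by induction that every component of $Y$ is negligible.
\end{proof}

It remains to compute the limits. A path $\varrho$ crosses $Q_\Gamma$ \emph{positively} if $\omega(-\bm_\Gamma,\varrho')>0$ at the crossing.

\begin{lemma}\label{lem:limits}
Let $P_1,\dots,P_n$ be in generic position and let $\Gamma\in\mathbb{T}$. Then (2) and (3) of Theorem \ref{thm:intro} hold. Moreover, (3) also holds for a compact $C^1$ path with endpoints outside $Q_\Gamma$ which meets $Q_\Gamma$ exactly once, crossing its relative interior positively.
\end{lemma}

\begin{proof}
The $\gamma$-mass of any fixed neighbourhood of the origin tends to $1$ as $\hp\to0$. If $MI(\Gamma)=2$, then $\alpha_\Gamma(x)$ is the $\gamma$-mass of $\{y\mid y_e\leq\ell_e(x)\text{ for all }e\}$. For $x$ in the interior of $Q_\Gamma$, this set is a neighbourhood of the origin by Lemma \ref{lem:generic}.

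Let $MI(\Gamma)=0$. By \eqref{eqn:dl}, we have $d\ell_\perp(\varrho')=\Mult(\Gamma)\,\omega(-\bm_\Gamma,\varrho')>0$ at the crossing. So an arc of $\varrho$ around the crossing can be parametrized by $\ell_\perp\in S$, where $S$ is an open interval containing $0$. For an affine line we take $S=\real$. By \eqref{eqn:closed}, the integral of $-\alpha_\Gamma$ over this arc is the $\gamma$-mass of
$$\{y\mid y_\perp\in S,\ \ y_e\leq\ell_e(\varrho(y_\perp))\text{ for all }e\in E\}.$$
By Lemma \ref{lem:generic}, this is again a neighbourhood of the origin. For a compact path, the rest of $\varrho$ lies in a compact set disjoint from $Q_\Gamma$, where $\alpha_\Gamma$ is negligible.
\end{proof}

Putting these results together, we obtain Theorem \ref{thm:intro} in the following explicit form.

\begin{theorem}
Let $P_1,\dots,P_n$ be in generic position. The element $\Phi$ of \eqref{eqn:Phi} lies in $\mathcal{G}$, and its class is a solution of \eqref{eqn:MC} in $\mathcal{H}^{*,*}$ with all the properties stated in Theorem \ref{thm:intro}.
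\end{theorem}

\begin{proof}
We have $\Phi\in\mathcal{G}$ by Lemmas \ref{lem:gauss} and \ref{lem:closed}, and $\Delta\Phi=0$ because $\iota_{\bm_\Gamma}\nu_\Gamma=0$. Equation \eqref{eqn:MC} is Proposition \ref{prop:MC}. The terms with $Q_\Gamma=\emptyset$ are negligible, so they vanish in $\mathcal{G}/\mathcal{I}$. By Lemma \ref{lem:generic}, the remaining terms of $\varXi$ are indexed by $\mathbb{T}$; in particular, types whose locus $Q_\Gamma$ has dimension less than $2-s_\Gamma$ do not contribute. Property (1) is Lemma \ref{lem:gauss} with $Q=Q_J=Q_\Gamma$. Properties (2) and (3) are Lemma \ref{lem:limits}, and (4) is Lemma \ref{lem:gauge}.
\end{proof}

\begin{example}\label{ex:one}
Let $n=1$. Each ray $\rho$ gives a tree $\rho*1$ of Maslov index $0$, with locus $P_1-\real_{\geq0}\bm_\rho$. If $a=\bm_\rho$ and $b=\bm_{\rho'}$ are linearly independent, then $\Gamma=(\rho*1)*\rho'$ has Maslov index $2$ and weight $m=m_\rho+m_{\rho'}$, and
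$$Q_\Gamma=P_1-\real_{\geq0}\,a-\real_{\geq0}(a+b).$$
Adding the tree with $\rho$ and $\rho'$ exchanged, we see that the coefficient of $u_1z^m$ in $\varXi^{0,0}$ at $x$ is $|\omega(a,b)|$ times the $g_1$-mass of $x+\real_{\geq0}a+\real_{\geq0}b$. The same coefficient of $\Phi^H$ vanishes at $q_m$ by \eqref{eqn:H}. So property (4) fails if $q_m$ is an interior point of $Q_\Gamma$.

This also explains why we do not require $U_m$ to miss $Q_\Gamma$ in Maslov index $2$. In \cite{CM} one has $U_m=\{g_0(\bm,x)=R\}$ for a fixed metric $g_0$ and large $R$. If $g_0(a+b,a)<0$, this line meets the interior of $Q_\Gamma$ for all large $R$. The fan of the Hirzebruch surface $\mathbb{F}_3$ has ray generators with $b+b'=-3a$, so that $g_0(a+b,a)+g_0(a+b',a)<0$ for every metric. For this surface the half-plane condition of \cite[Lemma 4.4]{CM} cannot be met, whereas admissibility only needs $R$ to be large and $q_m$ to be suitably placed on $U_m$.
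\end{example}

\end{document}
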